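\documentclass[conference,onecolumn,letterpaper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Support Size Needed at Every Gap to Capacity for the Amplitude-Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_\eps(A)$ be the least number of mass points of an input in $[-A,A]$ that comes within $\eps$ nats of the capacity of the amplitude-constrained additive white Gaussian noise (AWGN) channel. Wang proved that $K_0(A)$ grows super-linearly, and its leading term, of order $A^{4/3}$, was found recently. For polynomially small gaps only the order of $K_\eps(A)$ was known, and for much smaller gaps the known bounds differ by a power of $A$. We prove that, for all $A>0$ and all $\eps\ge0$,
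\[
K_\eps(A)=\frac{Aq}{\pi}-\frac{q^4}{6\pi^2}+O\bigl(1+q^2\log(2+q)\bigr),\qquad q=\min\{q_\eps,(3\pi A/2)^{1/3}\}.
\]
Here $q_\eps$ is explicit and $q_\eps^2=\log(1/\eps)+O(\eps)$ as $\eps\to0$. The implied constant is absolute, so the formula describes the whole passage from linear growth to the $A^{4/3}$ law.
\end{abstract}

\section{Introduction}

Consider the channel
\begin{equation}
Y=X+Z,\qquad Z\sim\mathcal N(0,1),\qquad |X|\le A,
\end{equation}
with capacity $C(A)=\max I(X;Y)$ in nats. Smith~\cite{smith} showed that the maximizing law $\pi_A^\star$ is unique and has a finite number $K_A$ of atoms. Following~\cite{bd}, put
\begin{equation}
K_\eps(A)=\min\bigl\{|\operatorname{supp}X| : |X|\le A,\ I(X;Y)\ge C(A)-\eps\bigr\},
\end{equation}
so that $K_0(A)=K_A$. A lower bound on $K_A$ concerns a single input, whereas a lower bound on $K_\eps(A)$ applies to every good input. We ask how $K_\eps(A)$ depends on $A$ and $\eps$ together.

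\vspace{1em}\noindent
\textbf{Related Work:}
Dytso, Yagli, Poor and Shamai~\cite{dyps} placed $K_A$ between the orders $A$ and $A^2$. Wang~\cite{wang} proved $K_A/A\to\infty$. His argument shows that the optimal output is nearly flat and that a mixture of $O(A)$ Gaussians cannot be. Wang, Barletta and Dytso~\cite{wbd} raised the lower bound to the order $A\sqrt{\log A}$. Firdaus, Barletta and Dytso~\cite{fbd} raised it to $A^{4/3}$, the order predicted in~\cite{mtam,am}. Li~\cite{li} and, independently, Fan, Zou, Gao and Wang~\cite{fan} proved
\begin{equation}\label{eq:known}
K_A=(c_\star+o(1))A^{4/3},\qquad c_\star=\frac3{4\pi}\Bigl(\frac{3\pi}2\Bigr)^{1/3}.
\end{equation}

The proofs of \eqref{eq:known} use the exact optimality conditions, which a nearly optimal input does not satisfy. For such inputs, Barletta and Dytso~\cite{bd} used the approximation theory of~\cite{mwy} to show that
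\begin{equation}\label{eq:bd}
K_{A^{-\beta}}(A)=\Theta(A\sqrt{\log A})\quad(\beta\ge1),\qquad
cA\sqrt{\log A}\le K_{e^{-A}}(A)\le CA^{3/2}.
\end{equation}

\vspace{1em}\noindent
\textbf{Our Contributions:}
We determine $K_\eps(A)$ asymptotically over the whole range of both parameters. For $q>0$ let
\begin{equation}
\vartheta_q(x)=1+2\sum_{n\ge1}e^{-n^2q^2/2}\cos nx,\qquad
D(q)=\frac1{2\pi}\int_{-\pi}^{\pi}\vartheta_q\log\vartheta_q\,dx .
\end{equation}
Thus $D(q)$ is the divergence of a wrapped Gaussian of variance $q^2$ from the uniform law. It decreases from $\infty$ to $0$, and $D(q)=e^{-q^2}+O(e^{-2q^2})$ for large $q$. Define $q_\eps$ by $D(q_\eps)=\eps$, with $q_\eps=\infty$ when $\eps=0$, and put $q_A=(3\pi A/2)^{1/3}$.

\begin{theorem}\label{thm:main}
For all $A>0$ and $\eps\ge0$, with $q=\min\{q_\eps,q_A\}$,
\begin{equation}\label{eq:main}
K_\eps(A)=\frac{Aq}{\pi}-\frac{q^4}{6\pi^2}+O\bigl(1+q^2\log(2+q)\bigr),
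\end{equation}
where the implied constant is absolute.
\end{theorem}

As $A\to\infty$ this has the following consequences.
\begin{enumerate}
\item $K_\eps(A)/A\to\infty$ if and only if $\eps=\eps(A)\to0$. For fixed $\eps>0$ we have $K_\eps(A)=Aq_\eps/\pi+O_\eps(1)$.
\item For fixed $\beta\ge1$, the first estimate in \eqref{eq:bd} becomes
\[
K_{A^{-\beta}}(A)=\frac{A}{\pi}\sqrt{\beta\log A}-\frac{\beta^2\log^2A}{6\pi^2}+O_\beta(\log A\,\log\log A).
\]
\item If $\eps=\exp(-s^2A^{2/3})$ with $0<s\le(3\pi/2)^{1/3}$, then $K_\eps(A)\sim\bigl(\frac s\pi-\frac{s^4}{6\pi^2}\bigr)A^{4/3}$.
\item For all smaller gaps, $K_\eps(A)=c_\star A^{4/3}+O(A^{2/3}\log A)$. At $\eps=e^{-A}$ this closes the gap in \eqref{eq:bd}. At $\eps=0$ it adds a power-saving error term to \eqref{eq:known}.
\item If $K/A\to\infty$ and $K=o(A^{6/5})$, the best $K$-point input misses capacity by $(1+o(1))\exp(-\pi^2K^2/A^2)$. Indeed, \eqref{eq:main} crosses the value $K$ at $q=\pi K/A+O(q^4/A)$.
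\end{enumerate}

The proof keeps the two-part plan of~\cite{wang}: flatness of the optimal output, and limits on how flat a finite mixture can be. We obtain the exact exponent in both parts. We also show how to join two inputs at small cost, which is used in both directions of \eqref{eq:main}.

\vspace{1em}\noindent
\textbf{Organization:}
Section~\ref{sec:notation} fixes notation and lists the results we quote. Section~\ref{sec:opt} describes the optimal input and output, and Section~\ref{sec:approx} treats general mixtures. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} says what remains open. The appendix proves the results of Sections~\ref{sec:opt} and~\ref{sec:approx}.

\section{Preliminary and Notation}\label{sec:notation}

The constants $C,c>0$ and all implied constants are absolute. ``Large'' means larger than an absolute constant. For bounded $A$, both $K_\eps(A)\le K_A$ and the main term of \eqref{eq:main} are bounded~\cite{dyps}, so we assume throughout that $A$ is large.

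Let $\phi_t$ be the $\mathcal N(0,t)$ density, $\phi=\phi_1$, and $\Phi(t)=t\log t-t+1$. For a positive measure $\nu$ write
\[
f_\nu=\phi*\nu,\qquad u_\nu=\phi*\log f_\nu .
\]
We call $\nu$ \emph{tame} if it gives mass at most $C$ to every unit interval.

For finite $\nu$ put $M(\nu)=\int(1-\Phi(f_\nu))$. If $\nu$ is a probability measure with output entropy $h$, then $\max_{m>0}M(m\nu)=e^h$, attained at $m=e^h$. Set
\[
M_A=\sqrt{2\pi e}\,e^{C(A)},\qquad \mu=M_A\pi_A^\star,\qquad f=f_\mu,\qquad u=u_\mu .
\]
Then $M(\mu)=M_A$, and $K_\eps(A)$ is the least number of atoms of a positive measure $\nu$ on $[-A,A]$ with
\begin{equation}\label{eq:crit}
M_A-M(\nu)\le(1-e^{-\eps})M_A .
\end{equation}
Direct expansion gives
\begin{equation}\label{eq:deficit}
M_A-M(\nu)=\int\bigl(\Phi(f_\nu)-\Phi(f)\bigr)=\int f\,\Phi(f_\nu/f)+\int u\,d\nu .
\end{equation}

The \emph{comb} $\Lambda_q$ has mass $(2\pi/q)e^{-D(q)}$ at each point of $(2\pi/q)\Z$. Its output is $e^{-D(q)}\vartheta_q(qy)$. The factor $e^{-D(q)}$ minimizes the mean of $\Phi(f_{\Lambda_q})$ over a period, and this mean is $\gamma(q):=1-e^{-D(q)}$. By de Bruijn's identity, $D'(q)=-qJ(q)$, where $J$ is the Fisher information of the wrapped Gaussian. We have $J\sim2e^{-q^2}$ at infinity, while $J\sim q^{-2}$ and $e^{-D}\asymp q$ at zero. Hence the combs are tame, and
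\begin{equation}\label{eq:gamma}
\gamma(q)\asymp e^{-q^2},\qquad -\gamma'(q)\asymp(1+q)e^{-q^2}\qquad(q>0).
\end{equation}

Let $-A=x_1<\dots<x_{K_A}=A$ be the atoms of $\mu$. The \emph{local frequency} $r$ equals $2\pi/(x_{i+1}-x_i)$ on the gap $(x_i,x_{i+1})$ and $0$ outside $[-A,A]$. At an atom it takes the larger one-sided value. The \emph{depth} of $x$ is $A-|x|$. Put
\[
d(q)=\frac{2q^3}{3\pi},\qquad \omega(x)=\Bigl(\frac{3\pi}2(A-|x|)_+\Bigr)^{1/3},
\]
so that $\omega=q$ at depth $d(q)$. The main term of \eqref{eq:main} is $\frac1{2\pi}\int\min(\omega,q)$. Concavity of $d\mapsto d^{2/3}$ gives
\begin{equation}\label{eq:slow}
\omega(y)^2\ge m^2-5|y-x|/m\qquad\text{whenever }0<m\le\omega(x).
\end{equation}

We quote four facts.
\begin{itemize}
\item[(F1)] The measure $\mu$ is even, $u\ge0$ on $[-A,A]$, and $u(x_i)=0$ for all $i$~\cite{smith}.
\item[(F2)] $2A\le M_A\le2A+\sqrt{2\pi e}$, $f\le e$, and $|\log f(y)|\le C(1+(|y|-A)_+^2)$ \cite[Lemmas 2 and 4]{fbd}. In particular $\mu$ is tame.
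\item[(F3)] The function $r$ is nondecreasing on $[-A,0]$ \cite[Prop.~4]{li}, and $r(x)\ge c(1+A-|x|)^{1/3}$ on $[-A,A]$ \cite[Lemma 3.1]{fan}.
\item[(F4)] If a nonzero signed measure of polynomial growth has $n$ sign changes, its convolution with $\phi$ has at most $n$ real zeros, counted with multiplicity. The same holds for periodic measures, counting cyclically over one period~\cite{karlin,polya,angenent}.
\end{itemize}
Since $\log f_\nu-\log f_{\nu'}$ has the sign of $f_\nu-f_{\nu'}$, two applications of (F4) give, for $\nu\ne\nu'$,
\begin{equation}\label{eq:vd}
\#\{\text{zeros of }u_\nu-u_{\nu'}\}\le\#\{\text{sign changes of }\nu-\nu'\}.
\end{equation}

Finally, for $a\in\R$ and $s\ge1$ let
\[
W(y)=W_{a,s}(y)=e^{-(y-a)^2/(2s^2)},\qquad \widetilde W=W_{a,\sqrt{1+s^2}},\qquad t=\frac{s^2}{1+s^2}.
\]
Completing the square shows that, for $\sigma$ of polynomial growth,
\begin{align}
\phi*(W\sigma)(x)&=\sqrt t\,\widetilde W(x)\,(\phi_t*\sigma)(a+t(x-a)),\label{eq:square}\\
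\int W(y)e^{i\xi(y-a)}(\phi*\sigma)(y)\,dy&=\sqrt t\,e^{-t\xi^2/2}\int\widetilde W(x)e^{it\xi(x-a)}\,d\sigma(x).\label{eq:fourier}
\end{align}

\section{Sharp Convergence of the Capacity-Achieving Output}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let $x$ satisfy $\omega=\omega(x)\ge2$.
\begin{itemize}
\item[(a)] $r(x)\ge\omega-C\sqrt{\log\omega}/\omega$. If $|x|\ge Cq_A\sqrt{\log q_A}$, then also $r(x)\le\omega+C\sqrt{\log\omega}/\omega$.
\item[(b)] There is an absolute constant $B$ such that $|f(y)-1|\le C(2+\omega(y))^Be^{-\omega(y)^2/2}$ for all $y\in\R$.
\item[(c)] $\displaystyle\#\{i:|x_i|\ge|x|\}=\frac1{2\pi}\int_{|y|\ge|x|}\omega(y)\,dy+O(\omega^2\log\omega)$.
\end{itemize}
\end{theorem}

The relation $r\sim\omega$ at depths proportional to $A$ is due to~\cite{li,fan}. Flatness of the form $e^{-c\omega^2}$, without the exact constant, is in~\cite{fan}; see also~\cite{fbd}. We need all depths and the constant $1/2$, because they determine which atoms can be spared at a given $\eps$.

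The cube root arises as follows. Two Gaussian smoothings delay an oscillation of slowly varying frequency $p$ by the phase $2p^2p'$. Li~\cite{li} showed that (F1) forces a delay of half a period in the limit, and $2p^2p'=\pi$ gives $p=\omega$. We make this quantitative by comparing $\mu$, through \eqref{eq:vd}, with modulated combs that carry independent random phases. Modulated combs also underlie the heuristic of~\cite{am}.

\section{Approximation by Finite Gaussian Mixtures}\label{sec:approx}

The first result takes the place of the wrapped $\chi^2$ bound of~\cite{wang}. It is an entropy analogue of the optimality of equally spaced points for pair energies~\cite{ck}.

\begin{theorem}\label{thm:circle}
If a positive $L$-periodic measure $\nu$ consists of at most $K$ atoms per period, then
\[
\int_0^L\Phi(f_\nu)\ge L\,\gamma(2\pi K/L).
\]
\end{theorem}

Equality holds for the comb. The next lemma is a local version: a hole in the support is visible in the output.

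\begin{lemma}\label{lem:hole}
Let $\nu$ be tame, $Q\ge2$ and $s\ge1$. If $\nu$ has no mass in $\{|x-a|<\pi/Q+Q^{-3}\}$, then
\[
\int W_{a,s}\,|f_\nu-1|\ge cQ^{-3}\exp\bigl(-\tfrac12Q^2(1+s^{-2})\bigr).
\]
\end{lemma}

The last lemma joins two measures with flat outputs. It uses only $O(q^2)$ more atoms than $\Lambda_q$ has on the same interval.

\begin{lemma}\label{lem:glue}
Let $\nu_1,\nu_2$ be tame, let $q$ be large, and let $I=[a-3q^2,a+3q^2]$. There is a positive measure $\nu$, equal to $\nu_1$ to the left of $I$ and to $\nu_2$ to the right of $I$, with the following properties. On $I$ it has mass $O(q^2)$ and consists of at most $3q^3/\pi+O(q^2)$ atoms. Moreover,
\[
\int_{|y-a|\le4q^2}(f_\nu-1)^2\le C\sum_{j=1,2}\int_{|y-a|\le5q^2}(f_{\nu_j}-1)^2+Ce^{-q^2}.
\]
\end{lemma}

\section{Proof of the Main Result}\label{sec:proof}

We use that $\Phi(t)\le(t-1)^2$ and that $\Phi$ is $\frac12$-H\"older on bounded sets. In particular, modifying a tame measure at distance at least $\rho$ from $y$ changes $\Phi(f_\nu(y))$ by $O(e^{-c\rho^2})$. For $\rho\ge q^2$ this also holds when the modification has mass $O(q^2)$ on a unit interval, as in Lemma~\ref{lem:glue}.

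For the lower bounds, let $K=K_\eps(A)$, and let $\nu$ maximize $M$ among positive measures on $[-A,A]$ with at most $K$ atoms. A maximizer exists by compactness, since $M\to-\infty$ as the mass grows, and it satisfies \eqref{eq:crit}. Varying a weight shows that $u_\nu=0$ at each atom. If a unit interval has mass $m>0$, then at an atom in it we get $0=u_\nu\ge\log m+\mathbb E\log\phi(|Z|+1)$, as in~\cite{fan}. So $\nu$ is tame.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: bounded $q$.}
Let $q\le Q_0$, where $Q_0$ is a constant large enough for the later steps. Since $A$ is large, $q=q_\eps$. Extend $\nu$ with period $2A$. Theorem~\ref{thm:circle} gives
\[
2A(1-\gamma(q))\le M(\nu)\le2A\bigl(1-\gamma(\pi K/A)\bigr)+O(1).
\]
By \eqref{eq:gamma}, $-\gamma'\ge c$ on $(0,Q_0+1]$, so $K\ge Aq/\pi-O(1)$.

Conversely, for $q'\le Q_0+1$, place $\lfloor Aq'/\pi\rfloor$ consecutive atoms of a translate of $\Lambda_{q'}$ in $[-A,A]$. One period contributes $O(1)$ to $M$, so this measure has $M\ge2A(1-\gamma(q'))-O(1)$. By (F2) it satisfies \eqref{eq:crit} when $q'=q+C/A$. This proves \eqref{eq:main} for bounded $q$.

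From now on $q$ is large, and we write $\gamma=\gamma(q)$.

\emph{Step 2: the upper bound.}
Suppose first that $A<d(q+1)+20q^2$. Then $\omega$ exceeds $q$ only by $O(1)$ and only on a set of length $O(q^2)$. The bound follows from $K_\eps(A)\le K_A$ and Theorem~\ref{thm:opt}(c).

Otherwise $q=q_\eps$. Let $b=A-d(q+1)-5q^2$. Applying Lemma~\ref{lem:glue} at $\pm b$ gives a measure $\nu'$ equal to $\Lambda_q$ on $|x|<b-3q^2$ and to $\mu$ on $|x|>b+3q^2$. Within $5q^2$ of $\pm b$ we have $\omega\ge q+1$. So by Theorem~\ref{thm:opt}(b), $f-1$ is $O(e^{-q^2/2})$ there, as is $f_{\Lambda_q}-1$. Use the first formula in \eqref{eq:deficit}, and discard $-\Phi(f)\le0$ on $|y|\le b+4q^2$. This gives
\[
M_A-M(\nu')\le\gamma\,(2b+O(q^2))\le2A\gamma\le\gamma M_A,
\]
because $A-b\asymp q^3$. Hence $\nu'$ satisfies \eqref{eq:crit}. By Theorem~\ref{thm:opt}(c), its number of atoms is at most
\[
\frac{q(b+3q^2)}\pi+\frac1{2\pi}\int_{|y|\ge b+3q^2}\omega+O(q^2\log q)=\frac1{2\pi}\int\min(\omega,q)+O(q^2\log q).
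\]

\emph{Step 3: choice of a cut for the lower bound.}
As $K_\eps(A)$ is nonincreasing in $\eps$, we may assume $q=q_\eps\le q_A$. Let $\mathsf e=f\,\Phi(f_\nu/f)$. Both outputs are bounded, so $\mathsf e\ge c(f_\nu-f)^2$. By \eqref{eq:crit}, \eqref{eq:deficit}, (F1) and (F2),
\begin{equation}\label{eq:budget}
\int\mathsf e\le\gamma\,(2A+O(1)).
\end{equation}
Lay consecutive intervals of length $20q^2$ in $[0,A-d(2q)]$, as many as fit, starting from the right end. Call such an interval $J$ \emph{quiet} if $\int_{J\cup(-J)}\mathsf e\le q^3\gamma$.

If there is a quiet interval, let $b$ be the midpoint of the first one, and put
\[
V=\{b-3q^2\le|x|\le A\},\qquad \cE=\gamma^{-1}\int_{|y|\ge b-10q^2}\mathsf e .
\]
At most $\cE/q^3$ intervals precede it, so
\begin{equation}\label{eq:V}
A-b=O(q^3+\cE/q),\qquad |V|=O(q^3+\cE/q).
\end{equation}
If there is none, put $V=[-A,A]$ and $\cE=\gamma^{-1}\int\mathsf e$. The same count and \eqref{eq:budget} give $A=O(q^3+A/q)$, so in this case $|V|$ and $\cE$ are $O(q^3)$.

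\emph{Step 4: atoms in $V$.}
Let $x\in V$, and suppose $m=\min(\omega(x),q)$ is large. This excludes a set of length $O(1)$. Put $Q=m-C_1(\log m)/m$, with $C_1$ a large constant. Call $x$ \emph{bad} if it lies in an open interval of length $2\pi/Q+2Q^{-3}$ that contains no atom of $\nu$.

For bad $x$, apply Lemma~\ref{lem:hole} at the midpoint of that interval, with $s=Q$. It gives $\int W|f_\nu-1|\ge cQ^{-3}e^{-Q^2/2}$. By Theorem~\ref{thm:opt}(b) and \eqref{eq:slow}, $\int W|f-1|\le Cm^{B+1}e^{-m^2/2}$, which is less than half of this lower bound. The range $|y-x|>4q^2$ contributes $O(e^{-q^2})$ to $\int W|f_\nu-f|$. So the Cauchy--Schwarz inequality gives
\[
\int_{|y-x|\le4q^2}\mathsf e\ge cQ^{-7}e^{-Q^2}\ge q^{10}\gamma .
\]
By Fubini's theorem the bad set has measure at most $8\cE q^{-8}$.

If $x$ is neither bad nor an atom, the gap of $\nu$ containing it has reciprocal length at least $m/2\pi-O((\log m)/m)$. The integral of the reciprocal gap length over $V$ is at most $n_V+2$, where $n_V$ is the number of atoms in $V$. Using \eqref{eq:V}, we obtain
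\begin{equation}\label{eq:outer}
n_V\ge\frac1{2\pi}\int_V\min(\omega,q)-O\bigl(q^2\log q+\cE q^{-2}\log q\bigr).
\end{equation}
If there is no quiet interval, the proof is complete.

\emph{Step 5: atoms outside $V$.}
Join $\nu$ to its translate by $2b$, using Lemma~\ref{lem:glue} at $b$, and repeat with period $2b$. The resulting periodic measure $\nu^\circ$ equals $\nu$ on $|x|<b-3q^2$. Its number $n$ of atoms per period satisfies
\begin{equation}\label{eq:n}
n\le K-n_V+3q^3/\pi+O(q^2).
\end{equation}
Since the interval is quiet, the range $|y-b|\le4q^2$ contributes $O(q^3\gamma)$ to $\int\Phi(f_{\nu^\circ})$. On $\{\omega\ge2q\}$ we have
\[
\Phi(f_\nu)-\mathsf e=f_\nu\log f-f+1=O(|f-1|),
\]
and this has integral $O(\gamma)$ by Theorem~\ref{thm:opt}(b). Put $q'=\pi n/b$. Theorem~\ref{thm:circle}, \eqref{eq:budget} and \eqref{eq:V} now give
\[
2b\,\gamma(q')\le\gamma\,(2A-\cE+O(q^3))\le\gamma\,(2b+S),\qquad S:=Cq^3-\cE/2 .
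\]
By \eqref{eq:gamma}, $-(\log\gamma)'(t)\asymp1+t$. If $S\ge0$, it follows that $q'\ge q-CS/(qb)$, and also $\cE=O(q^3)$. If $S<0$, then $|S|<2b$ and $q'\ge q+c|S|/(qb)$. In both cases
\[
n\ge bq/\pi-O(q^2)+c\,\cE/q .
\]
Combine this with \eqref{eq:outer} and \eqref{eq:n}. The gain $c\,\cE/q$ absorbs the loss $O(\cE q^{-2}\log q)$, and therefore $K\ge\frac1{2\pi}\int\min(\omega,q)-O(q^2\log q)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

To come within $\eps$ of capacity, one can keep the optimal input up to the depth where its local frequency reaches $q_\eps$ and use equally spaced points further in. No input does better by more than the error term of Theorem~\ref{thm:main}. The term $-q^4/(6\pi^2)$ is the saving in the two boundary layers. These layers meet when $\log(1/\eps)$ reaches $(3\pi A/2)^{2/3}$, and beyond that point a smaller gap costs no further points to leading order.

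The error is bounded for fixed $\eps>0$ but grows as $\eps\to0$. We have not identified the next term, we do not know whether the logarithm in \eqref{eq:main} is needed, and our constants are not numerically useful.

\appendix

\subsection{Proof of Theorem~\ref{thm:opt}}

For large $Q$ put $\ell=\ell(Q)=100\,Q\sqrt{\log Q}$. The following lemma restricts how $r$ can cross a frequency profile $p$.

\begin{lemma}\label{lem:index}
Let $Q$ be large and $m\le5$. Let points $a_1<\dots<a_{m-1}$, at least $3\ell$ apart, cut $\R$ into $m$ zones. Let $p:\R\to[Q/2,3Q]$ be continuous, with $2p^2p'$ equal to a constant $\psi_j\in[-4,4]$ on the $j$th zone. Suppose that throughout each window $(a_j-\ell,a_j+\ell)$ either
\[
r^3\ge p(a_j)^3+10\ell\quad(\text{put }s_j=1)\qquad\text{or}\qquad r^3\le p(a_j)^3-10\ell\quad(\text{put }s_j=0).
\]
Put $s_0=s_m=0$. Then, with an absolute constant $C_0$,
\begin{equation}\label{eq:index}
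\sum_{j=1}^m\Bigl\lceil(s_j-s_{j-1})\frac{\psi_j-\pi}{2\pi}-C_0Q^{-2}\Bigr\rceil\le1 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\tau_1,\dots,\tau_m$ be independent and uniform on $[0,2\pi]$, and let $\tau$ be the step function equal to $\tau_j$ on zone $j$. With $\Theta$ a primitive of $p$, put
\[
\theta=\phi_{Q^2}*(\Theta+\tau),\qquad E(x)=e^{-\theta'(x)^2},\qquad \eta=Q^{-40}.
\]
The function $\theta$ is entire. On $|\Im z|\le10Q$ it satisfies
\begin{equation}\label{eq:theta}
\theta'(z)=p(\Re z)+O(Q^{-1}),\qquad\theta''(z)=O(Q^{-2}).
\end{equation}
Hence $E(x+y)\le E(x)e^{C|y|/Q}$, so a bound $O(E)$ is preserved by convolution with $\phi_t$ for $t\le2$.

\emph{Step 1: smoothing $e^{i\theta}$.}
Let $U_t=\phi_t*e^{i\theta}$ for $t=1,2$, and let $|\Im z|\le2Q$. Shifting the contour by $it\theta'(z)$ gives
\begin{equation}\label{eq:saddle}
U_t(z)=e^{i\theta(z)-t\theta'(z)^2/2}\int\phi_t(y)\,e^{iR(z,y)}\,dy,
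\end{equation}
where $R(z,y)=\theta(z+\zeta)-\theta(z)-\theta'(z)\zeta$ and $\zeta=it\theta'(z)+y$. By \eqref{eq:theta},
\[
R(z,0)=O(1),\qquad R(z,y)-R(z,0)=O(|y|/Q+y^2/Q^2).
\]
So the integral equals $e^{h_t(z)}$, where $h_t=iR(\cdot,0)+O(1/Q)$ is holomorphic and bounded. On the real line define
\[
\psi=-\Im h_2,\qquad \tilde\theta=\theta+\pi-\psi .
\]
Then $\Re U_2=-|U_2|\cos\tilde\theta$ and $|U_2|\asymp E$. Also $\psi=O(1)$, and $\tilde\theta'=p+O(1/Q)$ by Cauchy's estimate. Finally, $|U_t|=\exp(-t\theta'^2/2+\Re h_t)$ extends from $\R$ to a holomorphic function on $|\Im z|\le2Q$, of size $O(E(\Re z)^{t/2})$.

\emph{Step 2: a comb that nearly satisfies (F1).}
Put
\[
T=\phi*|U_1|^2+2\Bigl(1-\frac{\eta^2}{10}\Bigr)|U_2|,\qquad w=\sum_{k<60}\frac{(-1)^k}{k!}T^{(2k)} .
\]
By Step 1 and Cauchy's estimate, $T^{(k)}=O(Q^{-k}E)$ on $|\Im z|\le1$ for $k\le120$. The $t$-derivative of $\phi_{2t}*\sum_{k<60}(-t)^kT^{(2k)}/k!$ is $(-t)^{59}\phi_{2t}*T^{(120)}/59!$. Integrating over $0<t<1$ gives $\phi_2*w=T+O(\eta^3E)$.

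Let $\nu$ have mass $2\pi(1+w)/\theta'>0$ at each point where $\theta\in2\pi\Z$. By Poisson summation,
\[
f_\nu=\sum_{n\in\Z}\phi*\bigl((1+w)e^{in\theta}\bigr).
\]
For $0\le h\le10Q$ we have $\Im\theta(y+ih)=h\theta'(y)+O(1)$. Shifting contours by $\pm2i\theta'(x)$ therefore gives $\sum_{|n|\ge2}|\phi*e^{in\theta}|=O(E^2)$. Shifting by $\pm i$ shows that $\sum_{n\ne0}|\phi*(we^{in\theta})|$ and $\phi*(U_1^2)$ are $O(Ee^{-Q/3})$. Thus
\[
\log f_\nu=2\Re U_1+\phi*w-|U_1|^2-\Re(U_1^2)+O(Ee^{-Q/3}),
\]
and a second convolution gives
\begin{equation}\label{eq:trial}
u_\nu=2|U_2|\bigl(1-\cos\tilde\theta-\eta^2/10+O(\eta^3)\bigr).
\end{equation}
So $u_\nu<0$ where $\tilde\theta\in2\pi\Z$, and $u_\nu>0$ where $\tilde\theta$ is at least $\eta$ away from $2\pi\Z$.

\emph{Step 3: counting signs.}
Call a gap of $\mu$ \emph{long} if $r\le4Q$ on it, and \emph{short} otherwise. By (F3) the short gaps are consecutive, and the long gaps number $O(Q^4)$ and have total length $O(Q^3)$. Across a short gap, $\theta$ and $\tilde\theta$ increase by less than $5$.

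\emph{Mark} the atoms $\pm A$, the endpoints of the long gaps and, for each window, the two ends of the run of gaps that meet it. Call $\tau$ \emph{good} if both $\theta$ and $\tilde\theta$ are at least $\eta$ away from $2\pi\Z$ at every marked atom. Adding one constant to all the $\tau_j$ adds it to $\theta$ and to $\tilde\theta$. Integrating first in this direction shows that $\tau$ is good with probability $1-O(\eta Q^4)$.

Let $N(\theta)$ be the number of distinct values of $\lfloor\theta(x_i)/2\pi\rfloor$. This is the number of cells $\{2\pi k\le\theta<2\pi(k+1)\}$ occupied by $\mu$. The measure $\mu-\nu$ has at most $2N(\theta)$ sign changes.

Suppose $\tau$ is good. Then every occupied cell of $\tilde\theta$ contains an atom whose phase is at least $\eta$ from both ends of the cell. Indeed, consider the atom whose phase is nearest the middle. If it were within $\eta$ of an end, it would be unmarked, so both its gaps would be short and one neighbour would be nearer the middle. By (F1) and \eqref{eq:trial}, $u-u_\nu$ is negative at these atoms and positive at the cell boundaries between them. It thus has at least $2N(\tilde\theta)-2$ zeros, and \eqref{eq:vd} gives
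\begin{equation}\label{eq:N}
N(\tilde\theta)-N(\theta)\le1\qquad\text{for good }\tau .
\end{equation}

\emph{Step 4: the delay inside a zone.}
Let $\theta_\circ,\psi_\circ,\tilde\theta_\circ$ be the functions obtained with $\tau=0$. Let $x$ lie in zone $j$, outside the windows. In \eqref{eq:saddle} and in its $x$-derivative, the range $|y|>Q$ contributes $O(e^{-cQ^2})$ to the integral. For $|y|\le Q$, the real part of $x+\zeta$ is at least $\ell/2$ from every $a_k$, so the other zones change $\theta$ and its first few derivatives there by $O(Q^{-100})$. Hence
\begin{equation}\label{eq:decouple}
\theta(x)=\theta_\circ(x)+\tau_j+O(Q^{-90}),\qquad \tilde\theta(x)=\tilde\theta_\circ(x)+\tau_j+O(Q^{-90}).
\end{equation}

Within the zone, $p^{(k)}=O(Q^{1-3k})$. So for $k\le3$ we have $\theta_\circ^{(k+1)}=O(Q^{1-3k})$ on the segment from $x$ to $x+\zeta$, and $\theta_\circ^{(k+1)}(x)=p^{(k)}(x)+O(Q^{-3-3k})$. In particular $2\theta_\circ'^2\theta_\circ''=\psi_j+O(Q^{-4})$, with derivative $O(Q^{-7})$.

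Take $t=2$ and $\theta=\theta_\circ$ in \eqref{eq:saddle}. Taylor's formula reads
\[
R=\tfrac12\zeta^2\theta_\circ''(x)+\tfrac12\zeta^3\int_0^1(1-s)^2\theta_\circ'''(x+s\zeta)\,ds .
\]
For $|y|\le Q$ it gives $iR=-i\psi_j-\alpha(x)y+\rho(x,y)$, where $\alpha=2\theta_\circ'\theta_\circ''$ and
\[
\alpha=O(Q^{-1}),\quad\alpha'=O(Q^{-4}),\quad\rho=O((1+y^2)Q^{-2}),\quad\partial_x\rho=O((1+y^2)Q^{-5}).
\]
Since $\phi_2$ is even, $e^{h_2+i\psi_j}$ equals $1+O(Q^{-2})$ and has derivative $O(Q^{-5})$. Therefore
\begin{equation}\label{eq:lag}
\psi_\circ(x)=\psi_j+O(Q^{-2}),\qquad\psi_\circ'(x)=O(Q^{-5}).
\end{equation}

\emph{Step 5: averaging.}
Write $\Delta_i$ for the increment from $x_i$ to $x_{i+1}$. Then $N(\tilde\theta)-N(\theta)=\sum_ie_i$, where
\[
e_i=\min\bigl(1,\Delta_i\lfloor\tilde\theta/2\pi\rfloor\bigr)-\min\bigl(1,\Delta_i\lfloor\theta/2\pi\rfloor\bigr).
\]
If both phases increase by at least $2\pi$ across the gap, then $e_i=0$. If both increase by at most $2\pi$, then $e_i=\Delta_i\beta$, where $\beta=\lfloor\tilde\theta/2\pi\rfloor-\lfloor\theta/2\pi\rfloor=O(1)$.

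On a window, $|r-p|\ge c\sqrt{\log Q}/Q$, whereas $\theta'$ and $\tilde\theta'$ are $p+O(1/Q)$. Gaps have bounded length by (F3). So the gaps meeting window $j$ contribute $0$ if $s_j=0$. If $s_j=1$, they contribute the difference of $\beta$ between the two ends of their run. Assign these two end terms to the zones in which the ends lie, and assign every other gap to its zone.

In the total for zone $j$, the short gaps telescope. The total therefore depends only on the floors at marked atoms of that zone outside the windows. For good $\tau$, \eqref{eq:decouple} lets us replace $\theta,\tilde\theta$ there by $\theta_\circ+\tau_j,\tilde\theta_\circ+\tau_j$. Call the resulting integer $G_j(\tau_j)$. Then $G_j=O(Q^4)$, and \eqref{eq:N} says that $\sum_jG_j\le1$ for good $\tau$.

Now average over $\tau_j$. The mean of $\beta$ is $(\pi-\psi_\circ)/2\pi$. The mean of $e_i$ is
\[
\min(1,\Delta_i\tilde\theta_\circ/2\pi)-\min(1,\Delta_i\theta_\circ/2\pi).
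\]
This is at most $|\Delta_i\psi_\circ|$ in absolute value, and it equals $-\Delta_i\psi_\circ/2\pi$ on short gaps. By \eqref{eq:lag}, the long gaps contribute $O(Q^3\cdot Q^{-5})$, and the short gaps telescope to $O(Q^{-2})$. Thus
\[
\mathbb E\,G_j=(s_j-s_{j-1})\frac{\psi_j-\pi}{2\pi}+O(Q^{-2}).
\]
Let $k_j$ be the $j$th term of \eqref{eq:index}. If $C_0$ is large, then $\mathbb E\,G_j\ge k_j-1+Q^{-2}$, and so $\mathbb P(G_j\ge k_j)\ge cQ^{-6}$. These events are independent, so they all occur with probability at least $cQ^{-30}$. This exceeds the probability $O(Q^{-36})$ that $\tau$ is not good. Hence $\sum_jk_j\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}(a)]
Let $\lambda(Q)$ be the infimum of the depths at which $r\ge Q$, or $A$ if there is no such depth. By (F3), $r\ge Q$ at greater depths, $r<Q$ at smaller depths, and $\lambda(Q)\le CQ^3$ for $Q\ge1$. We claim that, for large $Q$,
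\begin{align}
\lambda(2Q)-\lambda(Q)&\le d(2Q)-d(Q)+20\ell,\label{eq:L}\\
\lambda(2Q)-\lambda(Q)&\ge d(2Q)-d(Q)-20\ell\qquad\text{if }\lambda(2Q)\le A-2\ell.\label{eq:U}
\end{align}
Put $\kappa=4\pi C_0Q^{-2}$, and note that $(p^3)'=\frac32\psi_j$ on zone $j$.

Suppose \eqref{eq:L} fails. Define an even profile as follows. Let $p^3=Q^3-10\ell$ up to depth $\lambda(Q)+2\ell$. Let $p^3$ then rise with slope $\frac32(\pi-\kappa)$ until it reaches $8Q^3+10\ell$, and keep it constant in the middle. The rise has length at most $d(2Q)-d(Q)+5\ell$, so it ends before depth $\lambda(2Q)-2\ell$. Lemma~\ref{lem:index} applies with
\[
(s_1,\dots,s_4)=(1,0,0,1),\qquad(\psi_1,\dots,\psi_5)=(0,\ \pi-\kappa,\ 0,\ -\pi+\kappa,\ 0).
\]
The terms of \eqref{eq:index} are $0,1,0,0,1$, a contradiction.

Suppose \eqref{eq:U} fails. Let $p^3=8Q^3-10\ell$ to the right of $a_2=-A+\lambda(2Q)+2\ell$, and let $p^3=Q^3+10\ell$ to the left of $a_1$. Choose $a_1$ so that the slope in between is $\frac32(\pi+\kappa)$. Then $a_2-a_1\ge d(2Q)-d(Q)-5\ell$, so $a_1+\ell<-A+\lambda(Q)$. The lemma applies with $(s_1,s_2)=(0,1)$ and $(\psi_1,\psi_2,\psi_3)=(0,\pi+\kappa,0)$. The terms are $0,1,1$, again a contradiction.

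Sum \eqref{eq:L} and \eqref{eq:U} over the levels $Q/2,Q/4,\dots$, down to a large constant. This gives
\[
\lambda(Q)=\min\{A,d(Q)\}+O(Q\sqrt{\log Q})\qquad(Q\ge2).
\]
Since $d'(Q)=2Q^2/\pi$, part (a) follows by taking $Q=\omega\mp C\sqrt{\log\omega}/\omega$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}(b)]
We show that the many zeros of $u$ make $u$ small, and that this makes $f-1$ small. Write $v=f-1$, $g=\log f$ and $\sigma=\mu-dx$. The function $u$ is entire, and
\begin{equation}\label{eq:growth}
|u(x+iy)|\le e^{y^2/2}(\phi*|g|)(x).
\end{equation}
For $0<t<1$ we have $(\phi_t*g)(x)=\mathbb E\,u(x+i\sqrt{1-t}\,Z)$. Also $v^2\le Cvg$, because $f\le e$. As in~\cite{fan,fbd}, we integrate $vg$ against a Gaussian weight. Since $\int Wgv=\int\phi*(Wg)\,d\sigma$, identity \eqref{eq:square} gives
\begin{equation}\label{eq:energy}
\int W_{a,s}\,v^2\le C\int\widetilde W(x)\,\mathbb E\bigl|u\bigl(a+t(x-a)+i\sqrt{1-t}\,Z\bigr)\bigr|\,d|\sigma|(x).
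\end{equation}

For $B\ge2$, to be fixed below, let
\[
\Omega(y)=(2+\omega(y))^Be^{-\omega(y)^2/2}+(|y|-A)_+^2,\qquad H=\sup|g|/\Omega .
\]
By (F2), $H$ is finite. Fix $a$ such that $Q=\omega(a)$ is large in terms of $B$. The constants below do not depend on $B$. By \eqref{eq:slow}, $\Omega(y)\le C\Omega(a)e^{3|y-a|/Q}$, and so
\begin{equation}\label{eq:crude}
|u(x+iy)|\le CH\Omega(a)\,e^{y^2/2+3|x-a|/Q}.
\end{equation}

Thus $u(z)e^{-(z-a)^2/Q^2}$ is bounded by $CH\Omega(a)e^{Q^2/2}$ on the strip $|\Im z|\le Q$. By (F1) it has a double zero at each atom within $L=2Q\log Q$ of $a$. Divide it by the factors $\tanh^2(\pi(z-x_i)/4Q)$, which have modulus one on the boundary of the strip. The maximum principle gives
\[
|u(a+iy)|\le CH\Omega(a)\exp\Bigl(\frac{Q^2}2-2\sum_{|x_i-a|\le L}k_y(x_i-a)\Bigr),\qquad k_y(x)=-\log\Bigl|\tanh\frac{\pi(x+iy)}{4Q}\Bigr|.
\]
The Green function $k_y$ is even, decreases in $|x|$, is at most $k_0$, and has integral $\pi(Q-|y|)$. By part (a), the gaps within $L$ of $a$ have length at most $h=2\pi/(Q-C(\log Q)/Q)$. Therefore
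\[
2\sum k_y(x_i-a)\ge\frac4h\int_h^Lk_y\ge Q(Q-|y|)-O(\log Q),
\]
which gives
\begin{equation}\label{eq:fine}
|u(a+iy)|\le Q^CH\Omega(a)\,e^{-Q^2/2+Q|y|}\qquad(|y|\le Q).
\end{equation}

Apply \eqref{eq:energy} with $s=Q$, so that $\sqrt{1-t}\le1/Q$. For $|x-a|\le2Q^2$, the point $a+t(x-a)$ has $\omega=Q+O(1)$. Use \eqref{eq:fine} at that point, and use \eqref{eq:crude} for larger imaginary parts. By \eqref{eq:slow}, the expectation in \eqref{eq:energy} is at most $Q^CH\Omega(a)e^{-Q^2/2+6|x-a|/Q}$. By \eqref{eq:crude}, the range $|x-a|>2Q^2$ contributes at most $H\Omega(a)e^{-Q^2}$. Hence
\[
\int Wv^2\le Q^CH\Omega(a)e^{-Q^2/2}.
\]

By \eqref{eq:fourier}, the Fourier transform of $Wv$ is $O(Qe^{-t\xi^2/2})$. Splitting the inversion integral at $|\xi|=2Q$ gives $v(a)^2\le CQ\int Wv^2+Ce^{-2Q^2}$. Moreover $|g(a)|\le C|v(a)|$ by (F2). Now fix $B$ larger than the resulting power of $Q$. Then $g(a)^2\le(H+1)\Omega(a)^2$.

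At all remaining points $\omega$ is bounded, and $|g|\le C\Omega$ by (F2). So $H^2\le H+C$, that is, $H=O(1)$. Part (b) follows, because $|v|\le C|g|$ and $v$ is bounded.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}(c)]
The number of atoms in an interval is $\frac1{2\pi}\int r+O(1)$. Let $L=Cq_A\sqrt{\log q_A}$ be the threshold in part (a). Where $\omega<2$, $r$ is bounded by monotonicity. For $|x|\ge L$, the claim therefore follows by integrating (a). It remains to show that $[-L,L]$ contains $O(L^2)$ atoms.

By (a), there is a gap with $r\le2q_A$ whose midpoint $a$ is $L+O(1)$. Lemma~\ref{lem:hole}, with $s=1$ and $Q=3q_A$, gives $\int W_{a,1}v^2\ge e^{-Cq_A^2}$. By \eqref{eq:growth} and (F2),
\[
|u(z)|\le C(1+|z|^2)e^{(\Im z)^2/2}.
\]
So in \eqref{eq:energy} with $s=1$, the range $|x-a|+|Z|>C'q_A$ contributes less than half of this lower bound when $C'$ is large. Hence $|u(z_0)|\ge e^{-Cq_A^2}$ at some point $z_0$ with $|z_0|\le CL$. Jensen's formula centred at $z_0$ now shows that $u$ has $O(L^2)$ zeros in $[-L,L]$.
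\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:circle}}

The count at shared atoms below adapts the one used to order the gaps in \cite[Lemma 2]{li} and \cite[Lemma 4.1]{fan}.

\begin{IEEEproof}
Work on $\R/L\Z$. A minimizer $\nu$ of $\int\Phi(f_\nu)$ exists by compactness. It is nonzero because $\Phi'(0)=-\infty$. Let it have $k\le K$ atoms. Varying weights and positions shows that $u_\nu=u_\nu'=0$ at each atom.

By \eqref{eq:vd} with $\nu'=dx$, the function $u_\nu$ has at most $2k$ zeros. So the atoms are its only zeros and it does not change sign. Since $\int f_\nu\log f_\nu=\int u_\nu\,d\nu=0$, we have
\[
\int u_\nu\,dx=-\int(f_\nu-1)\log f_\nu<0 .
\]
Thus $u_\nu<0$ away from the atoms. The same holds for every translate $\Lambda$ of $\Lambda_{2\pi k/L}$, which is also stationary.

Suppose the atoms of $\nu$ are not equally spaced. Then some atom $x$ has one adjacent gap shorter than $L/k$ and the other of length at least $L/k$. Choose $\Lambda$ with an atom at $x$. The function $u_\nu-u_\Lambda$ is positive at atoms of $\nu$ alone and negative at atoms of $\Lambda$ alone. It has at least a double zero at each shared atom.

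Consider two consecutive unshared atoms with $m$ shared atoms between them.
\begin{itemize}
\item If they belong to the same measure, then on the arc between them $u_\nu-u_\Lambda$ has at least $2m$ zeros, and $\nu-\Lambda$ has at most $2\lceil m/2\rceil$ sign changes.
\item If they belong to different measures, these bounds are $2m+1$ and $2\lfloor m/2\rfloor+1$.
\end{itemize}
On every arc there are at least as many zeros as sign changes. On the arc containing $x$, either $m\ge2$, or $m=1$ and the ends belong to different measures. There the inequality is strict, which contradicts \eqref{eq:vd}.

So the atoms are equally spaced. By convexity, averaging over rotations by $L/k$ does not increase $\int\Phi(f_\nu)$. The minimum is therefore $L\gamma(2\pi k/L)\ge L\gamma(2\pi K/L)$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:hole}}

We follow the deconvolution argument of \cite[Lemma 3.1]{fan} and \cite[Lemma 6]{fbd}, with a classical extremal test function.

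\begin{IEEEproof}
Take $a=0$ and $\sigma=\nu-dx$. Let $h(x)=\cos(Qx/2)/(\pi^2-Q^2x^2)$. Its Fourier transform is a multiple of $\cos(\pi\xi/Q)\mathbf 1_{|\xi|\le Q/2}$, so Plancherel's theorem gives $\int(\pi^2-Q^2x^2)h^2=0$. Put
\[
R=(\pi^2+Q^{-2}-Q^2x^2)\,h^2 .
\]
Then $\int R=cQ^{-3}$, the transform $\widehat R$ is supported in $[-Q,Q]$, and $\|\widehat R\|_1\le C$.

There is an $x_*<\pi/Q+Q^{-3}$ such that $R\ge0$ for $|x|\le x_*$ and $R\le0$ elsewhere. Hence $\int\widetilde WR\,d\nu\le0$, while $\int\widetilde WR\,dx\ge\widetilde W(x_*)\int R\ge cQ^{-3}$. By Fourier inversion, $|\int\widetilde We^{i\zeta x}d\sigma|\ge cQ^{-3}$ for some $|\zeta|\le Q$. Now apply \eqref{eq:fourier} with $\xi=\zeta/t$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:glue}}

We blend the two measures and then reduce the number of atoms by moment matching, as in~\cite{mwy}.

\begin{IEEEproof}
Take $a=0$, $t=q^2/(1+q^2)$ and $\chi(x)=\int_0^\infty\phi_{q^2}(x-a')\,da'$. Let $\sigma=\nu_j-dx$ and $v=\phi*\sigma$. Integrating \eqref{eq:square} over the centre $a'$ gives
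\begin{equation}\label{eq:blend}
|\phi*(\chi\sigma)|\le\phi_{1-t}*|\phi_t*\sigma|,
\end{equation}
and the same bound holds with $1-\chi$ in place of $\chi$.

To recover $\phi_t*\sigma$ from $v$, define $k$ by
\[
\widehat k(\xi)=e^{(1-t)\xi^2/2}\int_{-4q}^{4q}\phi(\xi-\zeta)\,d\zeta .
\]
Completing the square in $\xi$ for each $\zeta$ gives
\[
|\widehat k|\le C,\qquad |k(x)|\le Cqe^{-x^2/2},\qquad |(\phi_t-k*\phi)(x)|\le Ce^{-3q^2}e^{-x^2/4}.
\]
So $\phi_t*\sigma=k*v+O(e^{-3q^2})$. Convolution with $k$ is bounded on $L^2$, $v$ is bounded, and $k$ and $\phi_{1-t}$ have Gaussian tails. By \eqref{eq:blend}, the blend $\nu_0=(1-\chi)\nu_1+\chi\nu_2$ therefore satisfies the required inequality. Replacing $\chi$ by $0$ to the left of $I$ and by $1$ to the right of $I$ changes the output only by $O(e^{-4q^2})$.

Let $L=6q^2+8q$ and $n=\lceil(q+1)L/2\pi\rceil=3q^3/\pi+O(q^2)$. The $L$-periodic trigonometric polynomials of degree at most $n$ form a Chebyshev system of dimension $2n+1$ on $I$. Hence some positive measure on $I$ with at most $n+1$ atoms gives them the same integrals as $\nu_0|_I$ \cite[Ch.~II]{ks}. Substitute it for $\nu_0|_I$ to obtain $\nu$.

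The difference $\rho$ of these two measures is supported in $I$ and has total variation $O(q^2)$. The $L$-periodization of $\phi*\rho$ contains only frequencies of modulus above $q+1$, so it is $O(q^2e^{-(q+1)^2/2})$. Outside $[-L/2,L/2]$, the function $\phi*\rho$ is $O(q^2e^{-8q^2})$ and has Gaussian decay. Thus $\phi*\rho=O(q^2e^{-(q+1)^2/2})$ everywhere, and its squared $L^2$ norm on $|y|\le4q^2$ is at most $e^{-q^2}$.
\end{IEEEproof}

\end{document}
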